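\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\title[Local concentration for nonlinear Helmholtz equations]{Existence and concentration of high frequency standing waves for nonlinear Helmholtz equations under local conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We treat the equation $-\e^{2}\Delta u-u=Q(x)|u|^{p-2}u$ in $\R^{N}$, with $p$ strictly between the Stein--Tomas and the Sobolev exponents. For all small $\e$ we construct standing waves which concentrate at finitely many prescribed positive local maxima of $Q$, or at a prescribed topologically nontrivial critical point where $Q>0$. Elsewhere $Q$ is an arbitrary bounded function and may change sign. We also prove that a single peak can form only at a critical point. No uniqueness or nondegeneracy is assumed for the limit problem.
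\end{abstract}

\maketitle

\section{introduction}

\noindent
This paper is concerned with the nonlinear Helmholtz equation
\begin{equation}\label{P}
-\e^{2}\Delta u-u=Q(x)|u|^{p-2}u \quad \mbox{ in } \R^{N},
\end{equation}
where $\e>0$ is small, $N\geq 2$, $Q\in L^{\infty}(\R^{N},\R)$ and
\begin{equation}\label{range}
\frac{2(N+1)}{N-1}<p<\frac{2N}{N-2},
\end{equation}
the upper bound being $\infty$ if $N=2$. These hypotheses are in force throughout. If $k=1/\e$ and $u$ solves \eqref{P}, then $\psi=k^{2/(p-2)}e^{-\imath kt}u$ solves $\psi_{tt}-\Delta\psi=Q|\psi|^{p-2}\psi$. Thus $\e\to0$ is the high frequency limit for time-harmonic waves in a nonlinear medium.

Since $0$ lies inside the essential spectrum of $-\e^{2}\Delta-1$, solutions oscillate and decay too slowly for the usual energy functional to be defined. Following Ev\'equoz and Weth \cite{EW}, let $\Psi$ be the real part of the outgoing fundamental solution of $-\Delta-1$, and put $Rf=\Psi*f$. A real function $u\in L^{p}(\R^{N})$ is a \emph{standing wave} of \eqref{P} if $v=u(\e\,\cdot)$ satisfies
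\begin{equation}\label{IE}
v=R\big(Q(\e\,\cdot)|v|^{p-2}v\big).
\end{equation}
Such a function belongs to $W^{2,p}(\R^{N})$ and solves \eqref{P} a.e. Equation \eqref{IE} contains no incident wave, so it excludes the small solutions which are obtained by perturbing solutions of the linear equation \cite{Gu}. If $Q$ is a constant $q>0$, a nontrivial solution of \eqref{IE} with least $L^{p}$ norm is called a \emph{ground state} for $q$. These are the dual ground states of \cite{EW,Ev2}.

Standing waves were found in \cite{EW} by a dual variational method, for $Q\geq0$ periodic or vanishing at infinity; see \cite{Ev1} for $N=2$ and \cite{EY} for the critical exponent. Mandel, Scheider and Ye\c{s}il \cite{MSY} allowed $Q$ to change sign, provided that the quadratic form of the resolvent is nonnegative on functions supported in $\{Q<0\}$. This holds if that set is small compared with the wavelength, and fails for small $\e$ if it contains a ball. The high frequency limit was analysed by Ev\'equoz \cite{Ev2}. For $N\geq 3$ and a continuous $Q\geq0$ with
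\begin{equation}\label{global}
\limsup_{|x|\to\infty}Q(x)<\sup_{\R^{N}}Q,
\end{equation}
he proved that dual ground states concentrate at the global maximum points of $Q$, and he related the number of solutions to the topology of the set of these points.

Condition \eqref{global} corresponds to the global condition of Rabinowitz \cite{Ra} for the Schr\"odinger equation $-\e^{2}\Delta u+V(x)u=f(u)$ with $V>0$. For that equation concentration is known to be a local phenomenon. Peaks can form only at critical points of $V$ \cite{Wa}. They do form at nondegenerate critical points \cite{FW,ABC}, at one or several local minima \cite{DF1,DF2,BJ}, and at topologically nontrivial critical points \cite{Li,DF3,BT}. To our knowledge it has remained open whether \eqref{P} has such a local theory. The answer is not evident, since a peak of \eqref{P} has tails of size $(\e/|x|)^{(N-1)/2}$ and so interacts with the whole medium. Our aim is to show that it does.

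\begin{defn}\label{def}
Let $K_{1},\dots,K_{m}$ be disjoint compact sets with $Q=q_{i}>0$ on $K_{i}$. A family $(u_{\e})_{0<\e<\e_{0}}$ of standing waves concentrates at $K_{1},\dots,K_{m}$ if there are points $\eta_{\e,i}$ with $\dist(\eta_{\e,i},K_{i})\to0$ as $\e\to 0$ such that:
\begin{enumerate}[label=$(\alph*)$]
\item every sequence $\e\to0$ has a subsequence along which
$$
u_{\e}(\e\,\cdot)-\sum_{i=1}^{m}U_{i}\Big(\cdot-\frac{\eta_{\e,i}}{\e}\Big)\to0\quad\mbox{ in } L^{p}(\R^{N})\cap L^{\infty}(\R^{N}),
$$
where $U_{i}$ is a ground state for $q_{i}$;
\item there is $C>0$ such that, for all $\e\in(0,\e_{0})$ and $\rho\geq\e$,
$$
\int_{\{\min_{i}|x-\eta_{\e,i}|>\rho\}}|u_{\e}|^{p}\,dx\leq C\rho^{N}\Big(\frac{\e}{\rho}\Big)^{\frac{p(N-1)}{2}}.
$$
\end{enumerate}
\end{defn}

We begin with the analogue of the condition of del Pino and Felmer \cite{DF1,DF2}:
\begin{enumerate}[label=$(Q_{\arabic*})$]
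\item there are bounded open sets $\Lambda_{1},\dots,\Lambda_{m}$ with disjoint closures such that $Q$ is continuous and positive on each $\overline{\Lambda_{i}}$ and
$$
q_{i}:=\max_{\overline{\Lambda_{i}}}Q>\max_{\partial\Lambda_{i}}Q.
$$
\end{enumerate}
Outside these sets nothing is required of the sign, the regularity or the behavior at infinity of the bounded function $Q$.

\begin{thm}\label{thm1}
Assume $(Q_{1})$ and let $K_{i}=\{x\in\Lambda_{i}:Q(x)=q_{i}\}$. Then there are $\e_{0}>0$ and a family $(u_{\e})_{0<\e<\e_{0}}$ of standing waves of \eqref{P} which concentrates at $K_{1},\dots,K_{m}$.
\end{thm}

In particular \eqref{P} has a nontrivial standing wave at every sufficiently high frequency, however large the set $\{Q<0\}$ is. The penalization of \cite{DF1} is removed by means of the maximum principle, which \eqref{P} lacks, and the dual functional of \cite{EW} needs $Q\geq0$. We therefore use the dual variable only inside the sets $\Lambda_{i}$. Outside them we solve the equation exactly, by a small data contraction as in \cite{Gu}. This adds a term of order $p$ to the dual functional and plays the role of the tail minimization of \cite{BT}. We then work near sums of ground states, as in \cite{BJ}, and compare the functional from above and below with a function of the positions and amplitudes of the peaks, in the manner of \cite{CJT}.

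Our second result locates the possible concentration points.

\begin{thm}\label{thm2}
Let $m=1$, or let $m\geq 2$ and $N\geq4$. Let $u_{n}$ be standing waves of \eqref{P} with $\e=\e_{n}\to0$ such that
$$
u_{n}(\e_{n}\,\cdot)-\sum_{i=1}^{m}U_{i}\Big(\cdot-\frac{\eta_{n,i}}{\e_{n}}\Big)\to0\quad\mbox{ in }L^{p}(\R^{N}),
$$
where $U_{i}\in L^{p}(\R^{N})\setminus\{0\}$, $\eta_{n,i}\to x_{i}$, and the points $x_{i}$ are distinct. If $Q$ is of class $C^{1}$ near $x_{i}$, then $\nabla Q(x_{i})=0$.
\end{thm}

The proof is a balance of forces. The gradient of $Q$ exerts on a peak a force of order $\e$. We show that the distant medium exerts a force $O(\e^{p(N-1)/2-N})$, and this exponent exceeds $1$ exactly when $p$ satisfies the lower bound in \eqref{range}. The argument also applies to approximate solutions, and in this form it yields a converse.

Fix a field of coefficients for singular homology. The critical groups of $-Q$ at an isolated critical point $x_{0}$ are $H_{*}(Y,Y\setminus\{x_{0}\})$, where $Y$ is the intersection of $\{Q\geq Q(x_{0})\}$ with a small ball centered at $x_{0}$; see \cite{Ch}. We assume:
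\begin{enumerate}[label=$(Q_{\arabic*})$,start=2]
\item $x_{1},\dots,x_{m}$ are distinct points near which $Q$ is positive and of class $C^{1}$, and each $x_{i}$ is an isolated critical point at which some critical group of $-Q$ is nontrivial.
\end{enumerate}
This includes nondegenerate critical points of every Morse index, and isolated critical points which are local minima or maxima.

\begin{thm}\label{thm3}
Assume $(Q_{2})$, with $m=1$, or with $m\geq2$ and $N\geq4$. Then there are $\e_{0}>0$ and a family $(u_{\e})_{0<\e<\e_{0}}$ of standing waves of \eqref{P} which concentrates at $\{x_{1}\},\dots,\{x_{m}\}$.
\end{thm}

No symmetry, uniqueness or nondegeneracy of the ground states is used. For $N\leq3$ our bound on the force between two peaks is not $o(\e)$, and we do not know whether Theorems \ref{thm2} and \ref{thm3} hold with $m\geq2$ in these dimensions. The endpoints of \eqref{range} are not treated.

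The paper is organized as follows. Section 2 contains the linear estimates, the limit problem and the modified functional. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5, respectively.

\section{preliminaries and the modified problem}

\noindent
We write $\|\cdot\|_{r}$ for the norm of $L^{r}=L^{r}(\R^{N})$, $p'=p/(p-1)$ and $\langle f,h\rangle=\int fh\,dx$. Functions defined on a subset of $\R^{N}$ are extended by zero. We put $Q_{\e}=Q(\e\,\cdot)$, $g(s)=|s|^{p-2}s$ and
$$
\gamma=\frac{N-1}{2}-\frac{N}{p}.
$$
The lower bound in \eqref{range} says that $\gamma>1/p$. The operator $R$ is symmetric, has the Fourier multiplier $\mathrm{p.v.}\,(|\zeta|^{2}-1)^{-1}$, and
\begin{equation}\label{kernel}
|\Psi(x)|+|\nabla\Psi(x)|\leq C|x|^{-\frac{N-1}{2}}\quad\mbox{ for }|x|\geq1.
\end{equation}
The next result is due to \cite{KRS,Gu} for $N\geq3$; see \cite{Ev1} for $N=2$.

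\begin{thm}\label{res}
$R$ is bounded from $L^{s}$ to $L^{r}$ if $\frac1s>\frac{N+1}{2N}$, $\frac1r<\frac{N-1}{2N}$, $\frac{2}{N+1}<\frac1s-\frac1r<\frac2N$ and $1<s,r<\infty$. In particular $R$ is bounded from $L^{p'}$ to $L^{r}$ for all $r$ close to $p$.
\end{thm}

Since $(-\Delta-1)Rf=f$, interior elliptic estimates give, for $1<s<\infty$,
\begin{equation}\label{loc}
\|Rf\|_{W^{2,s}(B_{1}(y))}\leq C\big(\|f\|_{L^{s}(B_{2}(y))}+\|Rf\|_{L^{1}(B_{2}(y))}\big).
\end{equation}
With $s=p'$, this and the upper bound in \eqref{range} show that $R:L^{p'}\to L^{p}_{loc}$ is compact. For $f,h\in L^{p'}\cap L^{p}$ we also have
\begin{equation}\label{anti}
\|Rf\|_{W^{2,p}(\R^{N})}\leq C(\|f\|_{p'}+\|f\|_{p}),\qquad \langle f,\nabla Rh\rangle=-\langle h,\nabla Rf\rangle.
\end{equation}
The bound follows from \eqref{loc} with $s=p$. The identity follows by differentiating $\langle f,(Rh)(\cdot+y)\rangle=\langle h,(Rf)(\cdot-y)\rangle$ at $y=0$.

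\begin{lem}\label{off}
Let $\mathcal{R}$ be $R$ or $\nabla R$. Let $A,A'$ be measurable sets at distance at least $\ell\geq1$, contained in balls of radii $\rho,\sigma\geq1$. If $f$ vanishes outside $A'$, then
\begin{equation}\label{off1}
\|\mathcal{R}f\|_{L^{p}(A)}\leq C(\rho\sigma)^{b}\,\ell^{-\gamma-b}\|f\|_{p'}\quad\mbox{ for all }b\in[1/p,N/p].
\end{equation}
If $f$ vanishes outside $B_{\sigma}(y)$ and $\rho\geq2\sigma\geq2$, then
\begin{equation}\label{off2}
\|\mathcal{R}f\|_{L^{p}(\R^{N}\setminus B_{\rho}(y))}\leq C\sigma^{1/p}\rho^{-\gamma}\|f\|_{p'}.
\end{equation}
\end{lem}

\begin{proof}
We first recall the argument of \cite{AH} (see also \cite{KPV}) for the bound
\begin{equation}\label{AH}
\|\mathcal{R}f\|_{L^{2}(A)}\leq C(\rho\sigma)^{1/2}\|f\|_{2},
\end{equation}
which is uniform in the centers of the balls. By a partition of unity, the multiplier of $\mathcal{R}$ is a bounded function plus finitely many terms which, after a rotation, have the form $a(\zeta)\,\mathrm{p.v.}\,(\zeta_{1}-\sqrt{1-|\zeta'|^{2}})^{-1}$. Here $a$ is smooth and supported near $(1,0,\dots,0)$. The inverse Fourier transform of such a term in $\zeta_{1}$ is bounded in $(x_{1},\zeta')$. By Plancherel's theorem in $x'$, the corresponding operator maps $L^{1}_{x_{1}}L^{2}_{x'}$ to $L^{\infty}_{x_{1}}L^{2}_{x'}$. The Cauchy--Schwarz inequality now gives \eqref{AH}.

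By \eqref{kernel}, $\|\mathcal{R}f\|_{L^{\infty}(A)}\leq C\ell^{-(N-1)/2}\|f\|_{1}$. Interpolation with \eqref{AH} gives \eqref{off1} for $b=1/p$, and H\"older's inequality gives it for $b=N/p$. The other cases are geometric means of these two. For \eqref{off2}, take $b=1/p$ and sum over the annuli $B_{2^{j+1}\rho}(y)\setminus B_{2^{j}\rho}(y)$, $j\geq 0$.
\end{proof}

Equation \eqref{IE} is the fixed point equation for $T_{\e}u=R(Q_{\e}g(u))$. The map $T_{\e}:L^{p}\to L^{p}$ is of class $C^{1}$, with $\|T_{\e}'(u)\|\leq C\|u\|_{p}^{p-2}$ uniformly in $\e$.

\begin{lem}\label{reg}
There is $j_{0}\in\mathbb{N}$ such that the iterate $T_{\e}^{j_{0}}$ maps bounded subsets of $L^{p}$ into bounded subsets of $W^{1,\infty}\cap W^{2,p}$, uniformly in $\e$.
\end{lem}

\begin{proof}
Suppose that $\|u\|_{p}$ and $\sup_{y}\|u\|_{L^{r}(B_{1}(y))}$ are bounded, where $p\leq r<\infty$. By \eqref{loc} with $s=r/(p-1)$, the same holds for $T_{\e}u$ with any exponent $\tilde r\in[p,\infty]$ such that $\frac{1}{\tilde r}>\frac{p-1}{r}-\frac2N$. Since $\frac{p-2}{r}-\frac2N\leq\frac{p-2}{p}-\frac2N<0$, we reach $\tilde r=\infty$ in finitely many steps. One more step, using \eqref{loc} with $s>N$ and \eqref{anti}, completes the proof.
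\end{proof}

Given points $y_{1},\dots,y_{m}$, which will be clear from the context, we put
$$
E(\rho)=\{x\in\R^{N}:\min_{i}|x-y_{i}|>\rho\}.
$$
The following decay estimate for approximate solutions takes the place of a comparison principle.

\begin{lem}\label{decay}
There is $\vartheta>0$, depending only on $N,p,m$ and $\|Q\|_{\infty}$, with the following property. If $\|u\|_{p}\leq C_{0}$ and $\|u\|_{L^{p}(E(L))}\leq\vartheta$ for some $L\geq1$, then
$$
\|u\|_{L^{p}(E(\rho))}\leq C\big(\rho^{-\gamma}+\|u-T_{\e}u\|_{p}\big)\quad\mbox{ for all }\rho\geq1,
$$
where $C$ depends in addition only on $C_{0}$ and $L$.
\end{lem}

\begin{proof}
Let $\rho_{j}=2^{j}L$, $M_{j}=\|u\|_{L^{p}(E(\rho_{j}))}$ and $e>\|u-T_{\e}u\|_{p}$. For $j\geq1$ we split $Q_{\e}g(u)$ according to the sets $\R^{N}\setminus E(\rho_{0})$, $E(\rho_{l-1})\setminus E(\rho_{l})$ with $1\leq l\leq j-1$, and $E(\rho_{j-1})$. We use Theorem \ref{res} for the last part. Each of the other parts is carried by $m$ balls, and for these we use \eqref{off2}. As $L^{1/p-\gamma}\leq1$, we obtain
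$$
M_{j}\leq e+C_{1}C_{0}^{p-1}2^{-j\gamma}+C_{1}\sum_{l=1}^{j-1}2^{l/p-j\gamma}M_{l-1}^{p-1}+C_{1}M_{j-1}^{p-1},
$$
with $C_{1}=C_{1}(N,p,m,\|Q\|_{\infty})$. The number $H=\sup_{j\geq0}M_{j}/(2^{-j\gamma}+e)$ is finite, and $M_{l}^{p-1}\leq\vartheta^{p-2}H(2^{-l\gamma}+e)$. Since $\gamma>1/p$,
$$
\sum_{l=1}^{j-1}2^{l/p-j\gamma}(2^{-l\gamma}+e)\leq C(2^{-j\gamma}+e).
$$
Hence $H\leq\vartheta+1+C_{1}C_{0}^{p-1}+C_{2}\vartheta^{p-2}H$ with $C_{2}=C_{2}(N,p,m,\|Q\|_{\infty})$. It suffices to choose $\vartheta$ with $C_{2}\vartheta^{p-2}\leq\frac12$.
\end{proof}

We turn to the limit problem. Let
$$
S=\sup\{\langle w,Rw\rangle:\|w\|_{p'}=1\},
$$
and let $\cM$ be the set of maximizers. Testing with a function whose Fourier transform is supported in $\{|\zeta|>1\}$ shows that $S>0$. The next lemma is essentially contained in \cite{EW,Ev1,Ev2}; we include a short proof.

\begin{lem}\label{limit}
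If $\|w_{n}\|_{p'}\to1$ and $\langle w_{n},Rw_{n}\rangle\to S$, then a subsequence converges in $L^{p'}$, after translations, to an element of $\cM$. Every $W\in\cM$ satisfies $RW=S|W|^{p'-2}W$.
\end{lem}

\begin{proof}
The last assertion is the Euler--Lagrange equation. By Ekeland's principle, applied to the nonnegative $C^{1}$ functional $S\|w\|_{p'}^{2}-\langle w,Rw\rangle$, we may assume that
\begin{equation}\label{EL}
Rw_{n}-S|w_{n}|^{p'-2}w_{n}\to0\quad\mbox{ in }L^{p}.
\end{equation}
Let $a_{n}(y)=\|Rw_{n}\|_{L^{p}(B_{1}(y))}$. Then $\int a_{n}^{p}\,dy\to|B_{1}|S^{p}$. By \eqref{loc} with $s=p'$ and Theorem \ref{res}, $(a_{n})$ is bounded in $L^{r}$ for some $r\in(2,p)$. So $\sup a_{n}$ is bounded away from zero, and after translations so is $a_{n}(0)$.

Along a subsequence, $w_{n}\rightharpoonup W$ and $Rw_{n}\to RW\neq0$ in $L^{p}_{loc}$. By \eqref{EL}, $w_{n}\to W$ in $L^{p'}_{loc}$ and $RW=S|W|^{p'-2}W$. Therefore $S\|W\|_{p'}^{p'}=\langle W,RW\rangle\leq S\|W\|_{p'}^{2}$. As $p'<2$, this gives $\|W\|_{p'}\geq1$, so the convergence is strong.
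\end{proof}

Let $q>0$ and define $\tau>0$ by $S\tau^{2-p'}=q^{1-p'}$. If $U=R(qg(U))\neq0$ and $w=qg(U)$, then $q^{1-p'}\|w\|_{p'}^{p'}=\langle w,Rw\rangle\leq S\|w\|_{p'}^{2}$, that is, $\|w\|_{p'}\geq\tau$. For $W\in\cM$ the function $U=\tau RW$ satisfies $qg(U)=\tau W$. Thus the ground states for $q$ are the functions $\tau RW$ with $W\in\cM$.

We shall need a center of mass, of the type used in \cite{BT}. By Lemma \ref{limit} there is $L_{0}>1$ such that each $W\in\cM$ has $L^{p'}$ norm at most $\frac18$ outside some ball $B_{L_{0}-1}(y_{W})$. If $\|v-W\|_{p'}<\frac18$, the function
$$
\mu_{v}(x)=\big(\|v\|_{L^{p'}(B_{L_{0}}(x))}-\tfrac12\big)^{+}
$$
is at least $\frac14$ in $B_{1}(y_{W})$ and vanishes outside $B_{2L_{0}}(y_{W})$. Hence
$$
\beta(v)=\frac{\int x\,\mu_{v}(x)\,dx}{\int\mu_{v}(x)\,dx}
$$
is defined when $\dist(v,\cM)<\frac18$. It is Lipschitz on each ball $\{\|v-W\|_{p'}<\frac18\}$, with a constant $C_{\beta}$ independent of $W\in\cM$, and $\beta(v(\cdot-y))=\beta(v)+y$. By Lemma \ref{limit}, the set $\cM_{0}=\{W\in\cM:|\beta(W)|\leq C_{\beta}\}$ is compact.

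\medskip
We now define the modified problem. Let $\Lambda_{1},\dots,\Lambda_{m}$ be bounded open sets with disjoint closures, on which $Q$ is continuous and positive. On these closures we put $P=Q^{1-p'}$. Let $\Omega_{\e}=\bigcup_{i}\e^{-1}\Lambda_{i}$, and let $\chi_{\e}$ be the characteristic function of $\R^{N}\setminus\Omega_{\e}$. The first step is to eliminate the part of the solution outside $\Omega_{\e}$.

\begin{lem}\label{ext}
There is $\rho_{*}>0$, independent of $\e$, such that for $h\in L^{p}(\R^{N}\setminus\Omega_{\e})$ with $\|h\|_{p}<\rho_{*}$ the equation
$$
z=h+\chi_{\e}T_{\e}z
$$
has a unique solution $z=z(h)$ with $\|z\|_{p}\leq2\rho_{*}$. Moreover $\|z\|_{p}\leq2\|h\|_{p}$. The functional
$$
G_{\e}(h)=\frac1p\int_{\R^{N}}Q_{\e}|z|^{p}\,dx-\frac12\langle Q_{\e}g(z),R(Q_{\e}g(z))\rangle
$$
is of class $C^{1}$, with $G_{\e}'(h)=Q_{\e}g(z)$ and $|G_{\e}(h)|\leq C\|h\|_{p}^{p}$.
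\end{lem}

\begin{proof}
Choose $\rho_{*}$ so that $\|T_{\e}'(z)\|\leq\frac12$ for $\|z\|_{p}\leq2\rho_{*}$. The contraction principle gives $z(h)$ and both bounds. The implicit function theorem shows that $z(h)$ is of class $C^{1}$. If $\dot z=z'(h)\dot h$, the symmetry of $R$ yields
$$
G_{\e}'(h)\dot h=\langle Q_{\e}g(z),\dot z-\chi_{\e}T_{\e}'(z)\dot z\rangle=\langle Q_{\e}g(z),\dot h\rangle. \qedhere
$$
\end{proof}

Let $X_{\e}=L^{p'}(\Omega_{\e})$. On the open set of all $w\in X_{\e}$ with $\|\chi_{\e}Rw\|_{p}<\rho_{*}$ we define the $C^{1}$ functional
$$
J_{\e}(w)=\frac{1}{p'}\int_{\Omega_{\e}}P(\e x)|w|^{p'}dx-\frac12\langle w,Rw\rangle-G_{\e}(\chi_{\e}Rw).
$$
We also put $z_{w}=z(\chi_{\e}Rw)$ and $u_{w}=Rw+T_{\e}z_{w}$. Then $u_{w}=z_{w}$ outside $\Omega_{\e}$, and
\begin{equation}\label{Jprime}
J_{\e}'(w)=P(\e\,\cdot)|w|^{p'-2}w-u_{w},\quad\mbox{ that is, }\quad w=Q_{\e}\,g\big(u_{w}+J_{\e}'(w)\big)\quad\mbox{ in }\Omega_{\e}.
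\end{equation}

\begin{lem}\label{PS}
Consider functions $w\in X_{\e}$ with $\|w\|_{p'}\leq C_{0}$ and $\|\chi_{\e}Rw\|_{p}\leq\rho_{*}/2$.
\begin{enumerate}[label=$(\roman*)$]
\item We have $\|u_{w}\|_{p}\leq C$ and $\|u_{w}-T_{\e}u_{w}\|_{p}\leq C\|J_{\e}'(w)\|_{p}$, with $C$ independent of $\e$. In particular $u_{w}$ solves \eqref{IE} if $J_{\e}'(w)=0$.
\item For fixed $\e$, a sequence of such functions with $J_{\e}'(w_{n})\to0$ has a convergent subsequence.
\end{enumerate}
\end{lem}

\begin{proof}
Since $u_{w}-T_{\e}u_{w}=R\big(w-(1-\chi_{\e})Q_{\e}g(u_{w})\big)$, assertion $(i)$ follows from \eqref{Jprime}. As $\Omega_{\e}$ is bounded, local compactness and \eqref{off2} show that $R:X_{\e}\to L^{p}$ is compact. So, along a subsequence, $Rw_{n}$, $z_{w_{n}}$ and $u_{w_{n}}$ converge in $L^{p}$. Then $w_{n}$ converges by \eqref{Jprime}.
\end{proof}

\section{concentration at local maxima}

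\noindent
We argue in a setting that will serve for Theorem \ref{thm3} as well. Let $K_{i}\subset\Lambda_{i}$ be nonempty compact sets with $Q=q_{i}$ on $K_{i}$. Put $P_{i}=q_{i}^{1-p'}$ and define $\tau_{i}$ by $S\tau_{i}^{2-p'}=P_{i}$. We suppose that $\Lambda_{i}$ is so small a neighborhood of $K_{i}$ that
\begin{equation}\label{osc}
\osc_{\Lambda_{i}}P\leq\frac S2\Big(\frac{\tau_{i}}{4}\Big)^{2-p'},
\end{equation}
and that the following linking condition holds.
\begin{enumerate}[label=$(C_{\arabic*})$]
\item For each $i$ there are a compact set $D_{i}\subset\Lambda_{i}$ and a relatively closed set $A_{i}\subset\Lambda_{i}$ such that $Q>q_{i}$ on $D_{i}\setminus K_{i}$, $Q<q_{i}$ on $A_{i}\setminus K_{i}$, and the inclusion induces a nonzero map
$$
H_{*}(D_{i},D_{i}\setminus K_{i})\to H_{*}(\Lambda_{i},\Lambda_{i}\setminus A_{i}).
$$
\end{enumerate}
Fix open sets $O_{i}$ with $K_{i}\cup D_{i}\subset O_{i}\Subset\Lambda_{i}$. We denote by $K,D,A,O,\Lambda$ the cartesian products of the corresponding $m$ sets. Let $\tau=(\tau_{1},\dots,\tau_{m})$ and $I=\prod_{i}(\tau_{i}/2,2\tau_{i})$. On $\Lambda\times I$ we consider
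$$
F(\xi,t)=\sum_{i=1}^{m}\Big(\frac{1}{p'}P(\xi_{i})t_{i}^{p'}-\frac S2t_{i}^{2}\Big),\qquad c=\Big(\frac{1}{p'}-\frac12\Big)\sum_{i=1}^{m}P_{i}\tau_{i}^{p'}.
$$
The function $s\mapsto\frac{1}{p'}P_{i}s^{p'}-\frac S2s^{2}$ has its only maximum at $\tau_{i}$, and $P$ is a decreasing function of $Q$. Hence
\begin{equation}\label{link}
F\leq c\ \mbox{ on }D\times I,\qquad F\geq c\ \mbox{ on }A\times\{\tau\},
\end{equation}
and in both cases equality holds only at points of $K\times\{\tau\}$.

For $w\in X_{\e}$ let $w_{i}$ be the restriction of $w$ to $\e^{-1}\Lambda_{i}$. Whenever they make sense, we set
$$
t_{i}=\|w_{i}\|_{p'},\qquad d(w)=\max_{i}\dist(w_{i}/t_{i},\cM),\qquad y_{i}=\beta(w_{i}/t_{i}),\qquad\xi_{i}=\e y_{i},
$$
and $\pi(w)=(\xi(w),t(w))$. For $\alpha\in(0,\frac{1}{64})$ we define the open set
$$
\cN_{\e}=\{w\in X_{\e}:\ t(w)\in I,\ d(w)<2\alpha,\ \xi(w)\in O\}.
$$
On $\cN_{\e}$ the maps $t$ and $\xi$ are locally Lipschitz, with constants $C$ and $C\e$ respectively. For each $w\in\cN_{\e}$ there are $W_{i}\in\cM_{0}$ such that
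\begin{equation}\label{near}
\|w_{i}-t_{i}W_{i}(\cdot-y_{i})\|_{p'}\leq4\tau_{i}\,d(w).
\end{equation}

\begin{lem}\label{lower}
One can fix $\alpha$, $L\geq1$ and $\kappa>0$ so that the following holds for small $\e$ and all $w\in\cN_{\e}$.
\begin{enumerate}[label=$(\roman*)$]
\item $\|\chi_{\e}Rw\|_{p}\leq\rho_{*}/2$, $\|u_{w}\|_{L^{p}(E(L))}\leq\vartheta$ and $\|u_{w}\|_{L^{p}(B_{L}(y_{i}))}\geq S\tau_{i}/4$.
\item $J_{\e}(w)\geq F(\pi(w))-o(1)$ as $\e\to0$, uniformly in $w$.
\item $J_{\e}(w)\geq F(\pi(w))+\kappa$ if $d(w)\geq\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof the constants do not depend on $\alpha$. The set $R\cM_{0}$ is compact in $L^{p}$ and its elements have norm $S$. The distance from $y_{i}$ to the complement of $\e^{-1}\Lambda_{i}$ is at least $1/(C\e)$. So \eqref{near} and Lemma \ref{ext} give
$$
\|\chi_{\e}Rw\|_{p}\leq C\alpha+o(1),\qquad\Big\|u_{w}-\sum_{i}t_{i}RW_{i}(\cdot-y_{i})\Big\|_{p}\leq C\alpha+o(1).
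$$
This proves $(i)$ for $\alpha$ small and $L$ large.

Now consider sequences $\e\to0$ and $w\in\cN_{\e}$; we omit the index. By the pigeonhole principle there are radii $\sigma\in[\e^{-1/4},\e^{-1/2}]$ such that the $L^{p'}$ norm of $w$ on $\bigcup_{i}B_{2\sigma}(y_{i})\setminus B_{\sigma}(y_{i})$ tends to $0$. Write $w_{i}=v_{i}+h_{i}$, where $v_{i}$ is the restriction of $w$ to $B_{\sigma}(y_{i})$, and let $h=\sum_{i}h_{i}$. By \eqref{near}, $\|h_{i}\|_{p'}\leq8\tau_{i}\alpha+o(1)$, so $\|v_{i}\|_{p'}\geq\tau_{i}/4$. By \eqref{off2},
\begin{equation}\label{sep}
\|Rv_{i}\|_{L^{p}(\R^{N}\setminus B_{2\sigma}(y_{i}))}\leq C\sigma^{1/p-\gamma}\to0.
\end{equation}
It follows that
$$
\langle w,Rw\rangle=\sum_{i}\langle v_{i},Rv_{i}\rangle+\langle h,Rh\rangle+o(1),\qquad|G_{\e}(\chi_{\e}Rw)|\leq C\|h\|_{p'}^{2}+o(1).
$$
Also $P(\e x)=P(\xi_{i})+o(1)$ uniformly in $B_{\sigma}(y_{i})$. Since $t_{i}^{p'}=\|v_{i}\|_{p'}^{p'}+\|h_{i}\|_{p'}^{p'}$, the convexity of $s\mapsto s^{2/p'}$ gives
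$$
t_{i}^{2}-\|v_{i}\|_{p'}^{2}\geq\frac{2}{p'}\Big(\frac{\tau_{i}}{4}\Big)^{2-p'}\|h_{i}\|_{p'}^{p'}.
$$
Combining these facts with \eqref{osc}, we find
\begin{align*}
J_{\e}(w)-F(\pi(w))\geq{}&\frac12\sum_{i}\big(S\|v_{i}\|_{p'}^{2}-\langle v_{i},Rv_{i}\rangle\big)\\
&+\sum_{i}\Big(\frac{S}{2p'}\Big(\frac{\tau_{i}}{4}\Big)^{2-p'}\|h_{i}\|_{p'}^{p'}-C\|h_{i}\|_{p'}^{2}\Big)+o(1).
\end{align*}
As $p'<2$, we can fix $\alpha$ so small that each term of the second sum is at least $C^{-1}\|h_{i}\|_{p'}^{p'}$. This proves $(ii)$. If the left-hand side tends to $0$, then $h_{i}\to0$ and $v_{i}/t_{i}$ is a maximizing sequence for $S$. Hence $d(w)\to0$ by Lemma \ref{limit}, and $(iii)$ follows by contradiction.
\end{proof}

Next we describe the almost critical points below the level $c$. Let $Z$ be the compact set of all $(\xi,t)\in\overline O\times\overline I$ such that
$$
P(\xi_{i})\leq St_{i}^{2-p'}\ \mbox{ for all }i,\qquad\sum_{i}P(\xi_{i})t_{i}^{p'}\leq\sum_{i}P_{i}\tau_{i}^{p'}.
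$$
If $P(\xi_{i})\geq P_{i}$, the first inequality gives $t_{i}\geq\tau_{i}$. The second one then shows that
\begin{equation}\label{Z}
(\xi,t)\in Z\mbox{ and }Q(\xi_{i})\leq q_{i}\mbox{ for all }i\quad\Longrightarrow\quad t=\tau\mbox{ and }Q(\xi_{i})=q_{i}\mbox{ for all }i.
\end{equation}

\begin{lem}\label{almost}
Let $\e_{n}\to0$ and $w_{n}\in\cN_{\e_{n}}$ satisfy $\limsup J_{\e_{n}}(w_{n})\leq c$, $\|J_{\e_{n}}'(w_{n})\|_{p}\to0$ and $\pi(w_{n})\to(\xi,t)$. Then $(\xi,t)\in Z$ and $\|z_{w_{n}}\|_{p}\to0$. If $\xi\in K$, then $t=\tau$ and $d(w_{n})\to0$.
\end{lem}

\begin{proof}
We use the splitting of the previous proof. By Lemmas \ref{decay}, \ref{PS}$(i)$ and \ref{lower}$(i)$, $\|u_{w_{n}}\|_{L^{p}(E(\sigma))}\to0$. Hence $z_{w_{n}}\to0$ and, by \eqref{Jprime}, $h\to0$. Together with \eqref{sep} this gives
$$
o(1)=\langle J_{\e_{n}}'(w_{n}),w_{n,i}\rangle=P(\xi_{i})t_{i}^{p'}-\langle w_{n,i},Rw_{n,i}\rangle+o(1),
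$$
and then $J_{\e_{n}}(w_{n})\to(\frac{1}{p'}-\frac12)\sum_{i}P(\xi_{i})t_{i}^{p'}$. By the definitions of $S$ and $c$, $(\xi,t)\in Z$. If $\xi\in K$, then $t=\tau$ by \eqref{Z}. So $\langle w_{n,i},Rw_{n,i}\rangle\to P_{i}\tau_{i}^{p'}=S\tau_{i}^{2}$, and Lemma \ref{limit} gives $d(w_{n})\to0$.
\end{proof}

The existence argument needs one more condition:
\begin{enumerate}[label=$(C_{\arabic*})$,start=2]
\item if $\e_{n}\to0$, $w_{n}\in\cN_{\e_{n}}$, $\limsup J_{\e_{n}}(w_{n})\leq c$ and $\|J_{\e_{n}}'(w_{n})\|_{p}=o(\e_{n})$, then $\dist(\xi(w_{n}),K)\to0$.
\end{enumerate}

\begin{lem}\label{main}
Assume \eqref{osc}, $(C_{1})$ and $(C_{2})$. Then there is a family $(u_{\e})_{0<\e<\e_{0}}$ of standing waves which concentrates at $K_{1},\dots,K_{m}$.
\end{lem}

\begin{proof}
\emph{Step 1: test functions.} Fix $W\in\cM$ with $\beta(W)=0$. Truncating, normalizing and translating $W$, we get functions $W_{\e}\to W$ in $L^{p'}$, supported in $B_{\e^{-1/2}}(0)$, with $\|W_{\e}\|_{p'}=1$ and $\beta(W_{\e})=0$. Let $I_{0}\subset I$ be a closed ball centered at $\tau$. For small $\e$,
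$$
\Phi_{\e}(\xi,t)=\sum_{i}t_{i}W_{\e}(\cdot-\xi_{i}/\e)
$$
defines a continuous map $D\times I_{0}\to\cN_{\e}$, and $\pi\circ\Phi_{\e}$ is the inclusion. By \eqref{off2} and the continuity of $P$, $J_{\e}\circ\Phi_{\e}\to F$ uniformly. So $c_{\e}:=\max J_{\e}\circ\Phi_{\e}\leq c+o(1)$, by \eqref{link}.

We claim that for every small $\e$ there is a critical point $w_{\e}\in\cN_{\e}$ with $J_{\e}(w_{\e})\leq c_{\e}$. In Steps 2--4 we suppose that this fails along a sequence $\e\to0$.

\smallskip
\emph{Step 2: lower bounds for the gradient.} For $j=1,2,3$ let
$$
\cB_{j}=\{(\xi,t):\dist(\xi,K)\leq jr,\ |t-\tau|\leq jr'\}.
$$
We choose $r'$ and then $r$ so small that $\cB_{3}\subset O\times I$, that $F>c-\kappa/2$ on $\cB_{3}$, and that $|t-\tau|<r'$ on $Z\cap\cB_{3}$. The last requirement can be met because of \eqref{Z} and the compactness of $Z$. Put
$$
\Sigma_{\e}=\{w\in\cN_{\e}:J_{\e}(w)\leq c_{\e},\ \pi(w)\in\cB_{3}\}.
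$$
By Lemma \ref{lower}$(iii)$, $d<\alpha$ on $\Sigma_{\e}$ for small $\e$. Therefore $\Sigma_{\e}$ is closed in $X_{\e}$. It contains no critical point, so Lemma \ref{PS}$(ii)$ gives $\nu_{\e}>0$ with $\|J_{\e}'\|_{p}\geq\nu_{\e}$ on $\Sigma_{\e}$. By Lemma \ref{almost} and $(C_{2})$ there is $\delta>0$ such that, for small $\e$ and $w\in\Sigma_{\e}$,
\begin{equation}\label{slope}
\|J_{\e}'(w)\|_{p}\geq\delta\ \mbox{ if }|t(w)-\tau|\geq r',\qquad\|J_{\e}'(w)\|_{p}\geq\delta\e\ \mbox{ if }\dist(\xi(w),K)\geq r.
\end{equation}

\smallskip
\emph{Step 3: deformation.} Let $V$ be a locally Lipschitz vector field on $\{w\in\cN_{\e}:J_{\e}'(w)\neq0\}$ with $\|V\|_{p'}\leq1$ and $\langle J_{\e}',V\rangle\geq\frac12\|J_{\e}'\|_{p}$. Let $\phi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $\cB_{2}$ and to $0$ outside $\cB_{3}$. We solve
$$
\dot w=-\phi(\pi(w))V(w),\qquad w(0)\in\Phi_{\e}(D\times I_{0}).
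$$
An orbit is either constant or contained in the closed set $\Sigma_{\e}$. So it exists for all times $s\geq0$, and it depends continuously on $w(0)$. Along it,
\begin{equation}\label{descent}
-\frac{d}{ds}J_{\e}(w)\geq\frac12\phi(\pi(w))\|J_{\e}'(w)\|_{p}\geq\frac12\|J_{\e}'(w)\|_{p}\|\dot w\|_{p'}.
\end{equation}
Since $J_{\e}$ is bounded on $\cN_{\e}$ and $\nu_{\e}>0$, there is a time $s_{\e}$ such that no orbit has $\pi(w(s))\in\cB_{2}$ for all $s\in[0,s_{\e}]$.

Suppose that $\pi(w(s_{\e}))\in\cB_{1}$. Then the orbit lies in $\Sigma_{\e}$, and $\pi(w)$ passes from the complement of $\cB_{2}$ to $\cB_{1}$. There are two possibilities. In the first, the orbit contains an arc on which $\dist(\xi,K)\geq r$ and along which $\xi$ moves by at least $r$; this arc has length at least $r/(C\e)$. In the second, it contains an arc on which $|t-\tau|\geq r'$ and along which $t$ moves by at least $r'$; this arc has length at least $r'/C$. In both cases \eqref{slope} and \eqref{descent} apply. We obtain $\delta'>0$, independent of $\e$, such that
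\begin{equation}\label{drop}
\pi(w(s_{\e}))\in\cB_{1}\quad\Longrightarrow\quad J_{\e}(w(s_{\e}))\leq c_{\e}-\delta'.
\end{equation}

\smallskip
\emph{Step 4: intersection.} For $(\xi,t)\in D\times I_{0}$ let $\Gamma_{s}(\xi,t)=\pi(w(s))\in O\times I$, where $w(0)=\Phi_{\e}(\xi,t)$. Then $\Gamma_{0}$ is the inclusion. By Lemma \ref{lower}$(ii)$ and Step 1,
\begin{equation}\label{sandwich}
F(\Gamma_{s}(\xi,t))\leq J_{\e}(w(s))+o(1)\leq F(\xi,t)+o(1),
\end{equation}
uniformly in $s,\xi,t$.

Take the cross product of the classes provided by $(C_{1})$ with a generator of $H_{m}(I_{0},I_{0}\setminus\{\tau\})$. It is represented by a singular chain in $D\times I_{0}$, independent of $\e$, whose boundary is carried by a compact set $Y$ disjoint from $K\times\{\tau\}$. By the K\"unneth formula, its class in
$$
H_{*}\big(\Lambda\times I,\,(\Lambda\times I)\setminus(A\times\{\tau\})\big)
$$
is not zero. Since $\max_{Y}F<c$, \eqref{link} and \eqref{sandwich} show that, for small $\e$, $\Gamma_{s}(Y)$ never meets $A\times\{\tau\}$. By homotopy invariance, $\Gamma_{s_{\e}}(D\times I_{0})$ must meet $A\times\{\tau\}$.

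So some orbit ends at a point $w$ with $\pi(w)\in(A\cap\overline O)\times\{\tau\}$, and $F(\pi(w))\leq c+o(1)$ by \eqref{sandwich}. The set $(A\cap\overline O)\times\{\tau\}$ is compact, and $F>c$ on it outside $K\times\{\tau\}$. Hence $\pi(w)\in\cB_{1}$ for small $\e$. Now \eqref{link}, \eqref{sandwich} and \eqref{drop} give
$$
c\leq F(\pi(w))\leq J_{\e}(w)+o(1)\leq c-\delta'+o(1).
$$
This contradiction proves the claim of Step 1.

\smallskip
\emph{Step 5: concentration.} By Lemma \ref{PS}$(i)$, $u_{\e}=u_{w_{\e}}(\cdot/\e)$ is a standing wave. Put $\eta_{\e,i}=\xi_{i}(w_{\e})$. By $(C_{2})$ and Lemma \ref{almost},
$$
\dist(\eta_{\e,i},K_{i})\to0,\qquad t(w_{\e})\to\tau,\qquad d(w_{\e})\to0,\qquad\|z_{w_{\e}}\|_{p}\to0.
$$
By \eqref{near} and the compactness of $\cM_{0}$, every sequence $\e\to0$ has a subsequence along which
$$
u_{w_{\e}}-\sum_{i}\tau_{i}RW_{i}(\cdot-\eta_{\e,i}/\e)\to0\quad\mbox{ in }L^{p},
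$$
for some $W_{i}\in\cM_{0}$. Here $\tau_{i}RW_{i}$ is a ground state for $q_{i}$. These functions are uniformly Lipschitz by Lemma \ref{reg}, so the convergence is also uniform. This is Definition \ref{def}$(a)$. Property $(b)$ is Lemma \ref{decay} after rescaling, because $p\gamma=\frac{p(N-1)}{2}-N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By $(Q_{1})$ the set $K_{i}$ is compact. We replace $\Lambda_{i}$ by a smaller neighborhood of $K_{i}$ satisfying \eqref{osc}. Then $Q<q_{i}$ in $\Lambda_{i}\setminus K_{i}$. Condition $(C_{1})$ holds in degree zero, with $A_{i}=\Lambda_{i}$ and with $D_{i}$ consisting of one point of $K_{i}$. Condition $(C_{2})$ follows from Lemma \ref{almost} and \eqref{Z}. Hence Lemma \ref{main} applies.
\end{proof}

\section{location of the concentration points}

\noindent
We prove Theorem \ref{thm2} in a form which allows an error $o(\e)$ in the equation.

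\begin{lem}\label{force}
Let $m=1$ or $N\geq4$. Let $\e_{n}\to0$ and $\e_{n}y_{n,i}\to x_{i}$, where $x_{1},\dots,x_{m}$ are distinct and $Q$ is of class $C^{1}$ near $x_{1}$. Let $(u_{n})$ be bounded in $L^{p}$, and suppose that for some $L\geq1$
$$
\|u_{n}\|_{L^{p}(E(L))}\leq\vartheta,\qquad\liminf_{n\to\infty}\|u_{n}\|_{L^{p}(B_{L}(y_{n,1}))}>0,\qquad e_{n}:=\|u_{n}-T_{\e_{n}}u_{n}\|_{p}=o(\e_{n}).
$$
Then $\nabla Q(x_{1})=0$.
\end{lem}

\begin{proof}
We omit the index $n$. Put $\tilde u=T_{\e}^{j_{0}}u$, $f=Q_{\e}g(\tilde u)$ and $v=Rf$. Since $T_{\e}$ is Lipschitz on bounded sets, $\|\tilde u-u\|_{p}+\|v-u\|_{p}\leq Ce$. By Lemma \ref{reg}, $\tilde u$ is bounded in $L^{\infty}$. So $f$ is bounded in $L^{p'}\cap L^{\infty}$, and $v$ is of class $C^{1}$ and bounded in $W^{2,p}$. Lemma \ref{decay} gives
\begin{equation}\label{tail}
\|\tilde u\|_{L^{p}(E(\sigma))}+\|v\|_{L^{p}(E(\sigma))}\leq C(\sigma^{-\gamma}+e)\quad\mbox{ for all }\sigma\geq1.
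\end{equation}
Let $\delta=\e^{\gamma}+e$. Since $p\gamma>1$, we have $\delta^{p}=o(\e)$.

Fix $r>0$ such that the balls $B_{4r}(x_{i})$ are disjoint and $Q$ is of class $C^{1}$ in $B_{4r}(x_{1})$. By \eqref{tail} and Fubini's theorem we can choose $\rho\in[r/\e,2r/\e]$ with
$$
\int_{\partial B_{\rho}(y_{1})}|v|^{p}\leq C\e\delta^{p}.
$$
For $1\leq i\leq m$ let $f_{i}$ be the restriction of $f$ to $B_{\rho}(y_{i})$, and let $f_{0}$ be its restriction to $E(\rho)$. We replace $g(\tilde u)$ by $g(v)$, at a cost $O(e)$, and integrate by parts. Using \eqref{tail} and the continuity of $\nabla Q$, we get
\begin{equation}\label{mainterm}
\langle f_{1},\nabla v\rangle=\frac1p\int_{B_{\rho}(y_{1})}Q_{\e}\nabla|v|^{p}\,dx+o(\e)=-\frac{\e}{p}\,\nabla Q(x_{1})\int_{B_{\rho}(y_{1})}|v|^{p}\,dx+o(\e).
\end{equation}
The last integral is bounded away from zero. So it suffices to show that $\langle f_{1},\nabla Rf_{i}\rangle=o(\e)$ for $i=0,\dots,m$. For $i=1$ this term vanishes, by \eqref{anti}.

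For $i\geq1$ we write $f_{i}=\sum_{l\geq0}f_{i,l}$. Here $f_{i,0}$ is the restriction of $f_{i}$ to $B_{1}(y_{i})$, and for $l\geq 1$, $f_{i,l}$ is its restriction to $B_{2^{l}}(y_{i})\setminus B_{2^{l-1}}(y_{i})$. Only the terms with $2^{l}\leq2\rho$ occur, and $\|f_{i,l}\|_{p'}\leq C(2^{-l\gamma}+e)^{p-1}$ by \eqref{tail}. Hence
\begin{equation}\label{moment}
\sum_{l}2^{lb}\|f_{i,l}\|_{p'}\leq C+C\e^{-b}e^{p-1}\leq C\quad\mbox{ if }0<b<\min\{1,(p-1)\gamma\}.
\end{equation}

Consider $i=0$. By \eqref{tail}, $\|f_{0}\|_{p'}\leq C\delta^{p-1}$ and $\|f_{0}\|_{p}\leq C\delta$. By \eqref{anti}, \eqref{off2}, and \eqref{moment} with $b=1/p$,
$$
\sum_{2^{l+1}\leq\rho}|\langle f_{1,l},\nabla Rf_{0}\rangle|=\sum_{2^{l+1}\leq\rho}|\langle f_{0},\nabla Rf_{1,l}\rangle|\leq C\delta^{p-1}\rho^{-\gamma}\leq C\delta^{p}.
$$
The rest of $f_{1}$ is carried by $E(\rho/4)$, so its $L^{p'}$ norm is at most $C\delta^{p-1}$. Also $\|\nabla Rf_{0}\|_{p}\leq C\delta$, by \eqref{anti}. Therefore $|\langle f_{1},\nabla Rf_{0}\rangle|\leq C\delta^{p}=o(\e)$. This settles the case $m=1$.

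Finally let $i\geq2$ and $N\geq4$. Then $\gamma+\frac Np=\frac{N-1}{2}>1$. Since also $p\gamma>1$ and $p>2$, we can choose $b$ with
$$
\max\Big\{\frac1p,\,1-\gamma\Big\}<b<\min\Big\{1,\,\frac Np,\,(p-1)\gamma\Big\}.
$$
The supports of $f_{1}$ and $f_{i}$ are at distance at least $r/\e$. By \eqref{off1} and \eqref{moment},
$$
|\langle f_{1},\nabla Rf_{i}\rangle|\leq C\e^{\gamma+b}\sum_{l,l'}2^{(l+l')b}\|f_{1,l}\|_{p'}\|f_{i,l'}\|_{p'}\leq C\e^{\gamma+b}=o(\e).
$$
In view of \eqref{mainterm}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
After relabeling we may take $i=1$. For $L$ and $n$ large, the functions $u_{n}(\e_{n}\,\cdot)$ satisfy the hypotheses of Lemma \ref{force}, with $y_{n,j}=\eta_{n,j}/\e_{n}$ and $e_{n}=0$.
\end{proof}

\section{concentration at topologically nontrivial critical points}

\noindent
To apply Lemma \ref{main} under $(Q_{2})$, we have to verify $(C_{1})$ and $(C_{2})$. The first follows from a local form of the second deformation lemma \cite{Ch}.

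\begin{lem}\label{groups}
Assume $(Q_{2})$ and let $K_{i}=\{x_{i}\}$, $q_{i}=Q(x_{i})$. Then $(C_{1})$ holds if each $\Lambda_{i}$ is a sufficiently small ball centered at $x_{i}$.
\end{lem}

\begin{proof}
Let $B$ be a ball centered at $x_{i}$ in which $Q$ is of class $C^{1}$ and has no other critical point. Put $Y=B\cap\{Q\geq q_{i}\}$. Take a smooth unit vector field $V$ on $B\setminus\{x_{i}\}$ with $V\cdot\nabla Q>0$. On each compact annulus around $x_{i}$ the function $V\cdot\nabla Q$ has a positive lower bound. So a forward orbit of $V$ which starts in $\{Q<q_{i}\}$, close enough to $x_{i}$, stays in any prescribed neighborhood of $x_{i}$ as long as $Q<q_{i}$. For the same reason, it either reaches the level $q_{i}$ transversally at a point other than $x_{i}$, or it converges to $x_{i}$.

For $x$ in a small ball $\Lambda_{i}$, let $\varrho(x)$ be this end point if $Q(x)<q_{i}$, and let $\varrho(x)=x$ otherwise. The map $\varrho:\Lambda_{i}\to Y$ is continuous. Where $\varrho(x)\neq x_{i}$, this follows from transversality. Where $\varrho(x)=x_{i}$, it follows from continuous dependence on initial data and the confinement property above.

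Let $A_{i}=\varrho^{-1}(x_{i})$, and let $D_{i}$ be the intersection of $Y$ with a closed ball centered at $x_{i}$ and contained in $\Lambda_{i}$. Then $A_{i}$ is relatively closed and $Q<q_{i}$ on $A_{i}\setminus\{x_{i}\}$. The composition
$$
H_{*}(D_{i},D_{i}\setminus\{x_{i}\})\longrightarrow H_{*}(\Lambda_{i},\Lambda_{i}\setminus A_{i})\xrightarrow{\ \varrho_{*}\ }H_{*}(Y,Y\setminus\{x_{i}\})
$$
is the excision isomorphism. Its target is nontrivial by $(Q_{2})$, so the first map is not zero.

So far we only have $Q\geq q_{i}$ on $D_{i}$. To make the inequality strict off $x_{i}$, let $\varphi_{s}$ be the flow of $|x-x_{i}|V(x)$, extended continuously by $\varphi_{s}(x_{i})=x_{i}$. For small $s_{0}>0$, the maps $\varphi_{s}$, $0\leq s\leq s_{0}$, form a homotopy of maps of pairs $(D_{i},D_{i}\setminus\{x_{i}\})\to(\Lambda_{i},\Lambda_{i}\setminus A_{i})$. Moreover $Q>q_{i}$ on $\varphi_{s_{0}}(D_{i}\setminus\{x_{i}\})$. Thus $(C_{1})$ holds with $\varphi_{s_{0}}(D_{i})$ in place of $D_{i}$.
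\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose balls $\Lambda_{i}$ centered at $x_{i}$, with disjoint closures, so small that \eqref{osc} and Lemma \ref{groups} apply. We also require that $Q$ be positive and of class $C^{1}$ near $\overline{\Lambda_{i}}$, with $x_{i}$ as its only critical point there.

Let $(w_{n})$ be as in $(C_{2})$, and suppose that $\xi(w_{n})\to\xi\in\overline O$ along a subsequence. By Lemmas \ref{PS}$(i)$ and \ref{lower}$(i)$, the functions $u_{w_{n}}$ satisfy the hypotheses of Lemma \ref{force}, with any of the points $\xi_{i}$ in the role of $x_{1}$. Hence $\nabla Q(\xi_{i})=0$, that is, $\xi_{i}=x_{i}$ for every $i$. So $(C_{2})$ holds, and Lemma \ref{main} gives the required family.
\end{proof}

\end{document}
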